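\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\hs}{\mathcal{B}_2(\mathcal{H})}
\newcommand{\ldg}{\mathrm{L}^2(G)}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\boldsymbol{G}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ima}{\mathrm{i}}
\newcommand{\proof}{\noindent\emph{Proof:} }
\newcommand{\qedd}{~$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Frame transforms and covariant dequantization\\
without doubling the phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
A square integrable projective representation $U$ of a second countable
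locally compact group $G$ is known to generate tight frames of
Hilbert-Schmidt operators labelled by $G\times G$. We determine when the
second copy of $G$ can be removed. A frame of the form
$\{U(g)TU(g)^\ast\}_{g\in G}$ exists if and only if $G$ is compact or
non-unimodular, and it can then be chosen tight, with $T$ selfadjoint. We
settle the same problem for every closed subgroup of $G\times G$ that
contains the diagonal. For every $G$, the Hilbert-Schmidt operators embed
isometrically into $\ldg$ in such a way that conjugation by $U$ becomes left
translation and the adjoint becomes complex conjugation. The embedding can be
chosen unitary if the coefficients of $U$ are total in $\ldg$, which answers a
question of Bieliavsky, Gayral, Neshveyev and Tuset. Finally, every square
integrable representation admits an informationally complete covariant
observable. No type~I assumption is made.
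\end{abstract}

%------------------------------------------------------------------------------
\section{Introduction}
\label{intro}
%------------------------------------------------------------------------------

A phase space formulation of quantum mechanics replaces operators with
functions, so that symmetries move the points of phase space and traces of
products become integrals. Its model is the correspondence of
Weyl~\cite{Weyl} and Wigner~\cite{Wigner}, whose essential properties were
isolated by Stratonovich~\cite{Strat}. When the phase space is a locally
compact group $G$, the natural starting point is a square integrable
projective representation $U$ of $G$ in a Hilbert space
$\HH$~\cite{Duflo,Aniello}. Wavelet analysis builds its continuous frames from
the same object.

Aniello, Man'ko and Marmo combined the two subjects. They
proved~\cite[Theorem~2]{AMM} that, for a suitably normalized operator $T$ in
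the Hilbert-Schmidt space $\hs$, the family
\begin{equation} \label{doubled}
\{U(g_1)\,T\,U(g_2)^\ast\}_{(g_1,g_2)\in G\times G}
\end{equation}
is a normalized tight frame in $\hs$. (The proof is given for unimodular $G$
and sketched in general.) Operators are thereby represented in a reproducing
kernel Hilbert space with a star product, but their symbols live on \emph{two}
copies of the phase space. The generalized Wigner transform, also studied
in~\cite{AMM,Aniello-star}, needs only one copy. However, it is not a frame
transform in general, and it turns the symmetry action into a twisted
conjugation rather than into translations.

The work closest to the problem of removing the second copy is the following.
\begin{itemize}

\item For the Weyl system, the transform defined by~(\ref{doubled}) has been
developed by Luef and McNulty under the name of polarised Cohen's
class~\cite{LM}. In that case no discrete set of translates $U(g)TU(g)^\ast$
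is a frame~\cite{Translates}. Such translates are the basic objects of quantum
harmonic analysis~\cite{Werner,Halv}.

\item Covariant unitary quantization maps defined on $\ldg$ have been
constructed for the affine group~\cite{GGV}, for certain exponential Lie
groups~\cite{BH} and for classes of semidirect products~\cite{BGNT,BGNT2}.
Bieliavsky, Gayral, Neshveyev and Tuset showed that, if the twisted group
von~Neumann algebra is a type~I factor, such a map yields a dual $2$-cocycle.
They proved that the map exists when the multiplier is trivial, and asked
whether a dual cocycle always exists~\cite[Sect.~2.2]{BGNT}. The existence of
the map is still a hypothesis of the general scheme in~\cite{BGNT2}.

\item F\"uhr~\cite{Fuehr} proved that the regular representation of a
non-unimodular group generates a tight frame, provided that it is of type~I.
This was applied to subgroups in~\cite{FO,BvV}.

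\item Positive operators whose translates are total in $\hs$ are well
understood for the Weyl system~\cite{KLSW}. F\"uhr~\cite{Fuehr2} has recently
found such operators, even of rank one, for the square integrable
quasi-regular representations of the groups $\mathbb{R}^n\rtimes H$.

\end{itemize}

In this paper we treat an arbitrary square integrable projective
representation of an arbitrary second countable locally compact group, and
prove the following results.
\begin{enumerate}

\item There is always an isometry $\hs\rightarrow\ldg$ that turns conjugation
by $U(g)$ into left translation and selfadjoint operators into real functions.
It can be chosen unitary if the generalized Wigner transform is onto
(Theorem~\ref{th-cov}). This answers the question of~\cite{BGNT} in the
affirmative.

\item Such an isometry can be chosen to be a \emph{frame transform} exactly
when $G$ is compact or non-unimodular. More generally, $G\times G$ can be
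replaced in~(\ref{doubled}) by a closed subgroup $K$ containing the diagonal
exactly when $K$ is cocompact or non-unimodular (Theorem~\ref{th-frame}). The
frames of~\cite{AMM} correspond to $K=G\times G$.

\item There is always a density operator whose translates are total in $\hs$
and define a covariant observable (Theorem~\ref{th-ic}).

\end{enumerate}

Sect.~\ref{frames} fixes notation and collects the tools from the theory of
von~Neumann algebras. Sect.~\ref{interlude} deals with the regular
representation of a non-unimodular group. The first two results are proved in
Sects.~\ref{covariant} and~\ref{subgroups}. Sect.~\ref{quantum} contains the
consequences for quantum mechanics, including the third result. Examples are
given in Sect.~\ref{examples}, and open problems in Sect.~\ref{conclusions}.

%------------------------------------------------------------------------------
\section{Frame transforms and intertwining operators}
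\label{frames}
%------------------------------------------------------------------------------

Hilbert spaces are separable, and scalar products are linear in the second
argument. Groups are locally compact, second countable and Hausdorff. We write
$\mathrm{d}g$ for a left Haar measure on $G$ and $\Delta$ for the modular
function, so that $\int f(gh)\de g=\Delta(h)^{-1}\int f(g)\de g$. The regular
representations in $\ldg$ are
\[
(\lambda(h)f)(g)=f(h^{-1}g),\qquad (\rho(h)f)(g)=\Delta(h)^{1/2}f(gh).
\]
They are interchanged by the unitary involution
$(\mathcal{I}f)(g)=\Delta(g)^{-1/2}f(g^{-1})$. The complex conjugation $C$ of
$\ldg$ commutes with $\lambda$, $\rho$ and $\mathcal{I}$. Whenever
conjugations are given, a vector is called \emph{real} if it is fixed by them,
and an operator is called real if it intertwines them.

Let $\pi$ be a unitary representation of $G$ and $\eta$ a vector in its space.
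We set
\[
(V_\eta\phi)(g):=\langle\pi(g)\eta,\phi\rangle .
\]
The map $\eta\mapsto V_\eta$ is antilinear and injective. We call $\eta$
\emph{bounded} if $V_\eta$ is a bounded operator into $\ldg$. The family
$\{\pi(g)\eta\}_{g\in G}$ is a \emph{frame}, with \emph{frame transform}
$V_\eta$, if there are $0<\alpha\le\beta<\infty$ such that
\[
\alpha\|\phi\|^2\le\|V_\eta\phi\|^2\le\beta\|\phi\|^2\quad\mbox{for all }\phi .
\]
It is a \emph{normalized tight frame} if $V_\eta$ is an isometry. The same
terms apply to projective representations. For unitary $\pi$, bounded $\eta$
and a bounded operator $x$ intertwining another representation with $\pi$, one
has
\begin{equation} \label{rules}
V_\eta\,\pi(g)=\lambda(g)V_\eta,\qquad V_{x^\ast\eta}=V_\eta\,x,\qquad
\rho(g)V_\eta=\Delta(g)^{1/2}\,V_{\pi(g)\eta}.
\end{equation}
Comparing pointwise limits with limits in $\ldg$, one also obtains
\begin{equation} \label{closure}
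\eta_n\rightarrow\eta\ \mbox{ and }\ V_{\eta_n}\rightarrow X\ \mbox{strongly}
\quad\Longrightarrow\quad V_\eta=X .
\end{equation}

We will use the following textbook facts; see~\cite[Chs.~6, 8, 9]{KR}
and~\cite[Chs.~V, VII--IX]{Tak}. Here $p,q$ are projections in a von~Neumann
algebra $\MM$, the symbols $\sim$ and $\precsim$ refer to Murray-von~Neumann
equivalence, and $c(p)$ is the central support of $p$.
\begin{description}

\item[(F1)] There is a central projection $z$ with $zp\precsim zq$ and
$(1-z)q\precsim(1-z)p$. If $p\precsim q$ and $q\precsim p$, then $p\sim q$.

\item[(F2)] There is a largest central projection $z$ such that $zq$ is finite,
and $(1-z)q$ is zero or properly infinite. If $q$ is properly infinite and
$c(p)\le c(q)$, then $p\precsim q$.

\item[(F3)] If $q$ is finite, then $\MM c(q)$ has a faithful normal trace
$\tau$ with $\tau(q)<\infty$. Every trace satisfies
$\tau(e\vee f)+\tau(e\wedge f)=\tau(e)+\tau(f)$ on projections.

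\item[(F4)] The commutant of a finite algebra is semifinite, and it is finite if
the algebra has a cyclic vector. On a semifinite central summand, the modular
group of a faithful normal semifinite weight is implemented by a strongly
continuous one-parameter group of unitaries of that summand.

\item[(F5)] The algebra $\lambda(G)''$ is in standard form in $\ldg$, with
commutant $\rho(G)''$. In particular, it has a cyclic vector, and each of its
normal positive functionals is a vector functional.

\item[(F6)] The Plancherel weight $\varphi$ of $\rho(G)''$ is faithful, normal
and semifinite. One has $\varphi(xx^\ast)<\infty$ if and only if $x=V_\eta$ for
a bounded vector $\eta$ of $\lambda$, and then $\varphi(xx^\ast)=\|\eta\|^2$.
Its modular group is given by $\rho(g)\mapsto\Delta(g)^{\ima t}\rho(g)$, and
$\varphi$ is a trace if $G$ is unimodular.

\end{description}
We also recall that the restriction of the regular representation to a closed
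subgroup is equivalent to a multiple of the regular representation of that
subgroup.

The next statement is a special case of a theorem of Kadison and
Pedersen~\cite{KP}. We include the short proof.

\begin{proposition} \label{prop-kp}
Let $p,q\in\MM$ be projections and $\{x_i\}$ a countable family in $\MM$. If
$\sum_i x_i^\ast x_i=p$ and $\sum_i x_ix_i^\ast\le q$, then $p\precsim q$.
\end{proposition}

\proof We have $x_i=qx_ip$. Hence a central projection that annihilates $q$
annihilates $p$, that is, $c(p)\le c(q)$. The hypotheses are preserved when
everything is multiplied by a central projection. By (F1) and (F2) we may
therefore assume that $q$ is finite and that $q\sim q'\le p$. With $\tau$ as
in~(F3),
\[
\tau(p)=\sum_i\tau(x_i^\ast x_i)=\sum_i\tau(x_ix_i^\ast)\le\tau(q)=\tau(q')<\infty .
\]
Since $\tau$ is faithful, $p=q'\sim q$.\qedd

\begin{proposition} \label{prop-real}
Let the unitary representations $\pi_1,\pi_2$ commute with conjugations
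$C_1,C_2$, respectively. If there is an isometry intertwining $\pi_1$ with
$\pi_2$, then there is a real one. The same holds for unitary intertwiners.
\end{proposition}

\proof Let $W$ be a unitary intertwiner. The unitary $w=W^\ast C_2WC_1$
belongs to $\pi_1(G)'$ and satisfies $C_1wC_1=w^\ast$. Let $h$ be the principal
argument of $w$, defined by the Borel functional calculus. Then
$\exp(\ima\,C_1hC_1)=C_1w^\ast C_1=w$, and the spectral measure of $C_1hC_1$ is
carried by the same half-open interval as that of $h$. Hence $C_1hC_1=h$, and
\[
C_2\,We^{\ima h/2}\,C_1=W\,w\,e^{-\ima h/2}=We^{\ima h/2}.
\]
So $We^{\ima h/2}$ is a real unitary intertwiner.

In the isometric case let $\MM=(\pi_1\oplus\pi_2)(G)'$, and let $p,q$ be the
projections onto the two summands, so that $p\precsim q$. Every element of
$\MM$ has the form $x+\ima y$ with $x,y\in\MM$ real, and the polar
decomposition of a real element has real factors. By Zorn's lemma, choose a
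maximal real partial isometry $v\in q\MM p$, and put $p_0=p-v^\ast v$ and
$q_0=q-vv^\ast$. Maximality gives $q_0\MM p_0=\{0\}$. Thus the real central
projection $z=c(p_0)$ satisfies $zq_0=0$ and $(1-z)p_0=0$. It follows that
$zq\precsim zp$, and so $zp\sim zq$ by~(F1). By the first part of the proof,
this equivalence is implemented by a real $v'$. The required isometry is
$v'+(1-z)v$.\qedd

%------------------------------------------------------------------------------
\section{A technical interlude: non-unimodular groups}
\label{interlude}
%------------------------------------------------------------------------------

For $\lambda$ of type~I, the following proposition is due to
F\"uhr~\cite{Fuehr,Fuehr-book}, who uses the Plancherel decomposition. The
existence assertion appears without that hypothesis, and without proof, in the
abstract~\cite{Blobel}. We know of no published proof in the general case. Ours
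keeps F\"uhr's idea of shrinking pieces of the analyzing vector by means of
$\Delta$. It replaces the Plancherel decomposition with a wandering projection
for a trace-scaling automorphism, a device from the theory of type~III
factors~\cite{CT}.

\begin{proposition} \label{prop-adm}
Let $G$ be non-unimodular. Then $\rho(G)''$ is properly infinite, and there is
a real $\eta\in\ldg$ such that $\{\lambda(g)\eta\}_{g\in G}$ is a normalized
tight frame in $\ldg$.
\end{proposition}

\proof \emph{Step 1: a wandering projection.} The closed normal subgroup
$G_1=\ker\Delta$ is unimodular, and $\rho|_{G_1}$ is a multiple of its regular
representation. The Plancherel trace of $G_1$ therefore gives a faithful normal
semifinite trace $\tau$ on $\mathcal{N}=\rho(G_1)''$. It satisfies
\[
\tau\big(\rho(F)^\ast\rho(F)\big)=\int_{G_1}|F(n)|^2\de n,\qquad
\rho(F):=\int_{G_1}F(n)\rho(n)\de n,\quad F\in\mathrm{C}_c(G_1),
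\]
and it is invariant under $x\mapsto CxC$.

Fix $a\in G$ with $\delta:=\Delta(a)<1$, and let
$\theta(x)=\rho(a)x\rho(a)^\ast$ for $x\in\mathcal{N}$. Since $G/G_1$ is
abelian, Weil's formula gives
$\int_{G_1}F(ana^{-1})\de n=\delta\int_{G_1}F(n)\de n$. Hence
$\theta(\rho(F))=\rho(F_a)$, where $F_a(n)=\delta F(a^{-1}na)$ and
$\|F_a\|^2=\delta\|F\|^2$. Therefore $\tau\circ\theta=\delta\,\tau$.

Choose projections $e_1,e_2,\ldots\in\mathcal{N}$ of finite trace with
$\bigvee_je_j=1$. Replacing $e_j$ with $e_j\vee Ce_jC$, we may assume that they
are real. Choose integers $m_j$ with $\sum_j\delta^{m_j}\tau(e_j)<\infty$, and
set
\[
f=\bigvee_j\ \bigvee_{m\ge m_j}\theta^m(e_j).
\]
Then $\tau(f)<\infty$ and $\theta(f)\le f$. As $k\rightarrow+\infty$ we have
$\theta^k(f)\downarrow0$, because the traces tend to zero. We also have
$\theta^{-k}(f)\uparrow1$, because $\theta^{-k}(f)\ge e_j$ for $k\ge m_j$. So
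the real projections $p_k=\theta^k(f)-\theta^{k+1}(f)$ are mutually orthogonal,
and
\begin{equation} \label{wander}
\sum_{k\in\mathbb{Z}}p_k=1,\qquad \rho(a)\,p_k\,\rho(a)^\ast=p_{k+1}.
\end{equation}
They are mutually equivalent in $\rho(G)''$, which is therefore properly
infinite.

\emph{Step 2: countably many analyzing vectors.} Take a maximal family of
nonzero real bounded vectors $\eta_j\in\ldg$ such that the operators
$V_{\eta_j}^\ast V_{\eta_j}$ are mutually orthogonal projections. It is
countable, and we claim that
\begin{equation} \label{multi}
\sum_jV_{\eta_j}^\ast V_{\eta_j}=1 .
\end{equation}
Otherwise the complementary projection $e\in\lambda(G)'$ is real and nonzero.
Pick a real $\zeta\in\mathrm{C}_c(G)$ with $e\zeta\neq0$. Then $e\zeta$ is
bounded, and $b=V_{e\zeta}^\ast V_{e\zeta}=ebe$ is real and nonzero. For small
$\epsilon>0$ the spectral projection $e'=1_{[\epsilon,\infty)}(b)\le e$ is
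nonzero. By~(\ref{rules}), the real vector $\zeta'=b^{-1/2}e'\zeta$ satisfies
$V_{\zeta'}^\ast V_{\zeta'}=e'$. This contradicts maximality.

\emph{Step 3: a single analyzing vector.} For $x\in\mathcal{N}$ put
$\tilde x=C\mathcal{I}x\mathcal{I}C$. For every bounded $\zeta\in\ldg$,
\begin{equation} \label{tilde}
x\,V_\zeta=V_{\tilde x\zeta}.
\end{equation}
Indeed, for linear combinations of the $\rho(n)$, $n\in G_1$, this follows
from~(\ref{rules}). The general case follows from Kaplansky's density theorem
and~(\ref{closure}).

Enumerate the pairs $(j,k)$ and choose integers $n_{jk}$ successively, so large
that the numbers $k+n_{jk}$ are pairwise distinct and
$\sum_{j,k}\delta^{n_{jk}/2}\|\eta_j\|<\infty$. The series
\[
\eta=\sum_{j,k}\eta_{jk},\qquad
\eta_{jk}:=\delta^{n_{jk}/2}\,\lambda(a)^{n_{jk}}\,\tilde p_k\,\eta_j ,
\]
converges absolutely to a real vector. By~(\ref{rules}) and~(\ref{tilde}),
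$V_{\eta_{jk}}=\rho(a)^{n_{jk}}p_kV_{\eta_j}$. By~(\ref{wander}), this operator
takes values in the range of $p_{k+n_{jk}}$, so different pairs $(j,k)$ give
orthogonal ranges. Moreover, by~(\ref{wander}) and~(\ref{multi}),
\[
\sum_{j,k}\|V_{\eta_{jk}}\phi\|^2=\sum_{j,k}\|p_kV_{\eta_j}\phi\|^2=\|\phi\|^2,
\qquad\phi\in\ldg .
\]
Thus $\sum_{j,k}V_{\eta_{jk}}$ converges strongly to an isometry, which equals
$V_\eta$ by~(\ref{closure}).\qedd

%------------------------------------------------------------------------------
\section{Covariant dequantization maps associated with square integrable
representations}
\label{covariant}
%------------------------------------------------------------------------------

From now on $U$ is a square integrable projective representation of $G$ in
$\HH$, that is, an irreducible Borel projective representation with a nonzero
coefficient $c_{\psi,\phi}=\langle U(\cdot)\psi,\phi\rangle$ in $\ldg$. By the
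Duflo-Moore theorem~\cite{Duflo,Aniello} there is a positive injective
selfadjoint operator $D$ in $\HH$ such that
\begin{equation} \label{ortho}
\langle c_{\psi_1,\phi_1},c_{\psi_2,\phi_2}\rangle
=\langle\phi_1,\phi_2\rangle\,\langle D\psi_2,D\psi_1\rangle,
\qquad U(g)DU(g)^\ast=\Delta(g)^{1/2}D,
\end{equation}
for all $\phi_1,\phi_2\in\HH$ and $\psi_1,\psi_2\in\mathrm{Dom}(D)$. If $G$ is
unimodular, $D$ is a multiple of the identity. Summing~(\ref{ortho}) over an
orthonormal basis gives
\begin{equation} \label{ortho-hs}
\int_G\|AU(g)\psi\|^2\de g=\|D\psi\|^2\,\|A\|_2^2,\qquad
A\in\hs,\ \psi\in\mathrm{Dom}(D).
\end{equation}

We call $U$ \emph{nondegenerate} if the coefficients $c_{\psi,\phi}$, with
$\psi\in\mathrm{Dom}(D)$, are total in $\ldg$. This means that the generalized
Wigner transform of~\cite{AMM} is onto. The symmetry action of $G$ in $\hs$ is
the unitary representation
\[
\Pi(g)A:=U(g)\,A\,U(g)^\ast .
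\]
It commutes with the conjugation $J\colon A\mapsto A^\ast$.

We will need the unitary groups
\[
u_t:=D^{2\ima t},\qquad L_tA:=u_tA,\qquad r_tA:=u_tAu_t^\ast,\qquad
t\in\mathbb{R},\ A\in\hs .
\]
From $U(g)u_t=\Delta(g)^{\ima t}u_tU(g)$ we get
\begin{equation} \label{comm}
L_t\,\Pi(g)=\Delta(g)^{-\ima t}\,\Pi(g)\,L_t,\qquad r_t\in\Pi(G)' .
\end{equation}

Our main tool is a form of the Galois isometry of~\cite{DC,BGNT}. Define
$Z\colon\hs\otimes\HH\rightarrow\ldg\otimes\HH=\mathrm{L}^2(G;\HH)$ by
\begin{equation} \label{defz}
\big(Z(|\eta\rangle\langle D\psi|\otimes\phi)\big)(g)
:=\langle U(g)\psi,\phi\rangle\,U(g)\eta,\qquad
\eta,\phi\in\HH,\ \psi\in\mathrm{Dom}(D).
\end{equation}
For $\xi,\phi\in\HH$, let $Z_{\xi\phi}\colon\hs\rightarrow\ldg$ be the matrix
entry
$(Z_{\xi\phi}A)(g)=\langle\xi,(Z(A\otimes\phi))(g)\rangle$.

\begin{proposition} \label{prop-z}
Formula~{\rm(\ref{defz})} defines an isometry, which is unitary if and only if
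$U$ is nondegenerate. With $\Delta^{\ima t}$ acting by multiplication in
$\ldg$, one has
\begin{align}
Z\,(\Pi(h)\otimes I)&=(\rho(h)\otimes I)\,Z, \label{z1}\\
Z\,(I\otimes U(h))&=(\lambda(h)\otimes U(h))\,Z, \label{z2}\\
Z\,(L_t\otimes I)&=(\Delta^{\ima t}\otimes u_t)\,Z, \label{z3}\\
Z\,(r_t\otimes u_t)&=(I\otimes u_t)\,Z. \label{z4}
\end{align}
Moreover,
\begin{equation} \label{z5}
Z_{\xi\phi}A=C\,Z_{\phi\xi}\,JA\qquad\mbox{if $r_tA=A$ for all $t$.}
\end{equation}
\end{proposition}

\proof By~(\ref{ortho}), formula~(\ref{defz}) preserves scalar products on a
total set, so it defines an isometry. Pointwise multiplication by $U(g)^\ast$
is a unitary operator in $\mathrm{L}^2(G;\HH)$. It maps the range of $Z$ onto
the closed span of the vectors $c_{\psi,\phi}\otimes\eta$, which proves the
first assertion.

The right hand side of~(\ref{defz}) does not change when $U(g)$ is multiplied
by a phase, so the multiplier can be ignored. Relation~(\ref{z2}) then follows
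by substituting $h^{-1}g$ for $g$. Relation~(\ref{z1}) follows from
\[
\Pi(h)\,|\eta\rangle\langle D\psi|
=\Delta(h)^{1/2}\,|U(h)\eta\rangle\langle DU(h)\psi| .
\]
Relations~(\ref{z3}) and~(\ref{z4}) follow from
$U(g)u_t\eta=\Delta(g)^{\ima t}u_tU(g)\eta$ and
$\langle U(g)u_t\psi,u_t\phi\rangle
=\Delta(g)^{-\ima t}\langle U(g)\psi,\phi\rangle$.

Finally, let $A$ commute with all $u_t$. The eigenspaces of $A^\ast A$ for
nonzero eigenvalues are finite-dimensional and invariant under $u_t$. Hence
$(\ker A)^\perp$ has an orthonormal basis of eigenvectors $\psi_n$ of $D$. Then
$A=\sum_n|A\psi_n\rangle\langle\psi_n|$, and $A\psi_n$ is an eigenvector of $D$
with the same eigenvalue as $\psi_n$. So it suffices to check~(\ref{z5}) for
$A=|\eta\rangle\langle\psi|$ with $D\eta=d\,\eta$ and $D\psi=d\,\psi$. In this
case both sides are the function
$g\mapsto d^{-1}\langle U(g)\psi,\phi\rangle\langle\xi,U(g)\eta\rangle$.\qedd

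\begin{theorem} \label{th-cov}
For every square integrable projective representation $U$ of $G$ there is an
isometry $W\colon\hs\rightarrow\ldg$ such that
\begin{equation} \label{cov}
W\big(U(g)AU(g)^\ast\big)=\lambda(g)\,WA,\qquad W(A^\ast)=\overline{WA},
\end{equation}
for all $g\in G$ and $A\in\hs$. If $U$ is nondegenerate, $W$ can be chosen
unitary.
\end{theorem}

\proof Let $\MM=(\Pi\oplus\rho)(G)'$ and $\CC=J\oplus C$, and let $p,q\in\MM$
be the projections onto $\hs$ and $\ldg$. Since $\rho$ is equivalent to
$\lambda$, Proposition~\ref{prop-real} reduces the theorem to two claims:
$p\precsim q$, and $p\sim q$ if $Z$ is unitary.

\emph{Step 1: rows and columns of $Z$.} By~(\ref{z1}), every $Z_{\xi\phi}$
belongs to $q\MM p$. Fix a unit vector $\phi$ and an orthonormal basis
$\{\chi_i\}$ of $\HH$. Taking a diagonal entry in $Z^\ast Z=I$ and in
$ZZ^\ast\le I$, we get
\begin{equation} \label{rowcol}
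\sum_iZ_{\chi_i\phi}^\ast Z_{\chi_i\phi}=p,\qquad
\sum_iZ_{\phi\chi_i}Z_{\phi\chi_i}^\ast\le q,
\end{equation}
with equality on the right if $Z$ is unitary. Hence $c(p)\le c(q)$, and
$c(p)=c(q)=1$ if $Z$ is unitary.

Now let $z$ be a real central projection of $\MM$ such that $r_t\,zp=zp$ for
all $t$. Put $x_i=Z_{\chi_i\phi}\,z$. By~(\ref{z5}),
$x_i=\CC\,Z_{\phi\chi_i}z\,\CC$. So~(\ref{rowcol}) gives
$\sum_ix_i^\ast x_i=zp$ and $\sum_ix_ix_i^\ast\le zq$, again with equality if
$Z$ is unitary. We apply Proposition~\ref{prop-kp} to $\{x_i\}$ and, in the
unitary case, also to $\{x_i^\ast\}$. The result is
\begin{equation} \label{cut}
zp\precsim zq,\qquad\mbox{and}\quad zp\sim zq\ \mbox{ if $Z$ is unitary.}
\end{equation}

If $G$ is unimodular, then $r_t=I$, and~(\ref{cut}) with $z=1$ proves both
claims. If $G$ is not unimodular, then $q\MM q=\lambda(G)''\cong\rho(G)''$ is
properly infinite by Proposition~\ref{prop-adm}, and $p\precsim q$ by~(F2).

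It remains to treat the case where $G$ is not unimodular and $Z$ is unitary.
By (F1) and (F2) it is enough to prove that $p$ is properly infinite. Let $z$
be the largest central projection of $\MM$ such that $z_0:=zp$ is finite. It is
real, by maximality. We assume that $z\neq0$ and derive a contradiction. Write
$\PP=\Pi(G)''$, so that $\PP'=p\MM p$ and $z_0$ is a nonzero projection in the
common centre of $\PP$ and $\PP'$.

\emph{Step 2: an exchange operator.} In leg notation, consider the two unitary
operators
\[
Y=Z_{13}Z_{23},\quad Y'=Z_{23}Z_{13}\colon\
\hs\otimes\hs\otimes\HH\rightarrow\ldg\otimes\ldg\otimes\HH .
\]
By~(\ref{z2}), both intertwine $I\otimes I\otimes U(h)$ with
$\lambda(h)\otimes\lambda(h)\otimes U(h)$. Since $U$ is irreducible,
$Y'^\ast Y=R\otimes I$ for a unitary $R$ in $\hs\otimes\hs$. (It is the
analogue of the $R$-matrix of a twisted group algebra.) By~(\ref{z1}), both $Y$
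and $Y'$ intertwine $\Pi(g)\otimes\Pi(h)\otimes I$ with
$\rho(g)\otimes\rho(h)\otimes I$. Hence
\[
R\in(\PP\,\bar\otimes\,\PP)'=\PP'\,\bar\otimes\,\PP' .
\]
Relations~(\ref{z3}) and~(\ref{z4}) give
\begin{align*}
Y\,(L_t\otimes I\otimes I)&=(\Delta^{\ima t}\otimes I\otimes u_t)\,Y,\\
Y'\,(L_t\otimes r_t\otimes I)
&=Z_{23}\,(\Delta^{\ima t}\otimes r_t\otimes u_t)\,Z_{13}
=(\Delta^{\ima t}\otimes I\otimes u_t)\,Y' .
\end{align*}
Therefore
\begin{equation} \label{exchange}
R\,(L_t\otimes I)=(L_t\otimes r_t)\,R .
\end{equation}

\emph{Step 3: $r_t$ is trivial on the finite part.} Since $Z$ is unitary,
(\ref{z1}) shows that $\rho(g)\mapsto\Pi(g)$ extends to an isomorphism of
$\rho(G)''$ onto $\PP$. The algebra $\PP'z_0$ is finite, so $\PP z_0$ is
semifinite. By (F4) and (F6) there is a strongly continuous group of unitaries
$k_t$ of $\PP z_0$ such that
\[
k_t\,\Pi(g)=\Delta(g)^{\ima t}\,\Pi(g)\,k_t .
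\]
By~(\ref{comm}), the contractions $a_t:=k_tL_t$ belong to $\PP'$. They depend
strongly continuously on $t$, and $a_0=z_0$. Since $R$ commutes with
$k_t\otimes I$, relation~(\ref{exchange}) yields
\[
R\,(a_t\otimes I)\,R^\ast=a_t\otimes r_t .
\]
All the operators in this identity lie in $\PP'\,\bar\otimes\,\PP'$. Let $\tau$
be a normal tracial state of $\PP'$ with support $z_0$. Applying the trace
$\tau\otimes\tau$, we obtain
\[
\tau(a_t)=\tau(a_t)\,\tau(r_t).
\]
For small $|t|$ we have $\tau(a_t)\neq0$. Hence $\tau(r_t)=1$, so that
$\tau((r_t-I)^\ast(r_t-I))=0$ and $r_tz_0=z_0$. By the group property this
holds for all $t$.

Now~(\ref{cut}) applies to $z$ and gives $zq\sim zp$. Thus $zq$ is finite and
nonzero. This is impossible, because $q$ is properly infinite.\qedd

If $\zeta$ is a cyclic vector for $\lambda$, see~(F5), then $W^\ast\zeta$ is
cyclic for $\Pi$. Hence:

\begin{corollary} \label{cor-cyc}
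The representation $\Pi$ has a cyclic vector.
\end{corollary}

We turn to the question raised in~\cite{BGNT}. A \emph{dual unitary
$2$-cocycle} on $G$ is a unitary
$\Omega\in\lambda(G)''\,\bar\otimes\,\lambda(G)''$ satisfying the cocycle
identity for the coproduct $\lambda(g)\mapsto\lambda(g)\otimes\lambda(g)$. It
defines a $G$-Galois object. Let $H^2_{\mathrm I}(\hat G;\mathbb{T})$ be the set
of classes of dual cocycles whose Galois object is a type~I factor. Let
$H^2_{\mathrm I}(G;\mathbb{T})$ be the set of classes of multipliers whose
twisted group von~Neumann algebra is a type~I factor. The first set embeds into
the second~\cite[Corollary~2.8]{BGNT}, and the question is whether the
embedding is onto.

\begin{corollary} \label{cor-galois}
Every $G$-Galois object that is a type~I factor is defined by a dual unitary
$2$-cocycle. Thus the embedding
$H^2_{\mathrm I}(\hat G;\mathbb{T})\rightarrow H^2_{\mathrm I}(G;\mathbb{T})$
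is a bijection.
\end{corollary}

\proof By~\cite[Sect.~2.1 and Theorem~2.4]{BGNT}, these Galois objects are
classified by $H^2_{\mathrm I}(G;\mathbb{T})$. They are the pairs
$(\mathcal{B}(\HH),\mathrm{Ad}\,U)$ with $U$ square integrable and with unitary
Galois map. This map sends $A\otimes B\in\hs\otimes\hs$, for $AD^{-1}$ bounded,
to the function $g\mapsto U(g)AD^{-1}U(g)^\ast B$. If the second factor is
identified with $\HH\otimes\overline{\HH}$, it is $Z\otimes I$. So $Z$ is
unitary, and Theorem~\ref{th-cov} provides a unitary $W^\ast$ intertwining
$\lambda$ with $\Pi$. By~\cite[Proposition~2.9]{BGNT}, a Galois object
$(\mathcal{B}(\HH),\mathrm{Ad}\,U)$ that admits such a unitary is defined by a
dual unitary $2$-cocycle.\qedd

%------------------------------------------------------------------------------
\section{Frames in Hilbert-Schmidt spaces from subgroups of $G\times G$}
\label{subgroups}
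%------------------------------------------------------------------------------

Put $\GG=G\times G$, and let $\UU$ be the projective representation of $\GG$ in
$\hs$ given by $\UU(g_1,g_2)A=U(g_1)AU(g_2)^\ast$. We say that a closed
subgroup $K$ of $\GG$ \emph{carries a frame} if, for some $T\in\hs$, the family
$\{\UU(k)T\}_{k\in K}$ is a frame with respect to a left Haar measure of $K$.
The restriction of $\UU$ to the diagonal is $\Pi$, so the subgroups containing
the diagonal are those on which the symmetry group still acts by translations.

\begin{theorem} \label{th-frame}
Let $U$ be a square integrable projective representation of $G$, and let $K$ be
a closed subgroup of $G\times G$.
\begin{itemize}

\item[{\rm(a)}] If $K$ is not unimodular, it carries a normalized tight frame.

\item[{\rm(b)}] If $K$ is unimodular and carries a frame, then $G$ is
unimodular and $K$ has finite covolume in $G\times G$.

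\item[{\rm(c)}] Suppose that $K$ contains the diagonal. Then $K$ carries a
frame if and only if it is cocompact or non-unimodular. In that case it carries
a normalized tight frame.

\item[{\rm(d)}] A frame of the form $\{U(g)TU(g)^\ast\}_{g\in G}$ exists in
$\hs$ if and only if $G$ is compact or non-unimodular. In that case there is a
normalized tight frame of this form with $T=T^\ast$.

\end{itemize}
\end{theorem}

\proof In (a)--(c) we may assume that $U$ is a unitary representation. Indeed,
$U$ lifts to a square integrable unitary representation of a central extension
of $G$ by $\mathbb{T}$~\cite[Ch.~VII]{Raja}, and we can replace $K$ with its
inverse image, an extension of $K$ by $\mathbb{T}^2$. This affects neither the
frame inequalities nor any of the conditions on $G$ and $K$.

Let $\psi\in\mathrm{Dom}(D)$ satisfy $\|D\psi\|=1$, and put
$S=|\psi\rangle\langle\psi|$. Relations~(\ref{ortho}) and~(\ref{ortho-hs}) give
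the rank one case of the theorem of~\cite{AMM}:
\begin{equation} \label{rankone}
\int_{\GG}|\langle\UU(x)S,A\rangle|^2\de x=\|A\|_2^2,\qquad A\in\hs .
\end{equation}
So $\UU$ is contained in the regular representation of $\GG$. Consequently
$\UU|_K$ is contained in a multiple of the regular representation $\lambda_K$
of $K$.

(a) By Proposition~\ref{prop-adm}, $\lambda_K(K)'$ is properly infinite, so
$\lambda_K$ is equivalent to each of its countable multiples. Hence there is an
isometry $W$ intertwining $\UU|_K$ with $\lambda_K$. Let
$\eta\in\mathrm{L}^2(K)$ be given by the same proposition, and put
$T=W^\ast\eta$. Then $V_T=V_\eta W$ is an isometry.

(b) Let $K$ be unimodular. Choose a Bruhat function~\cite[Ch.~8]{RS}, that is,
a continuous $b\ge0$ on $\GG$ with $\int_Kb(kx)\de k=1$ for all $x$. Put
$v=\int_{\GG}b(x)\de x\in(0,\infty]$. If $G$ is unimodular, $v$ is the covolume
of $K$, by Weil's formula. For every Borel function $F\ge0$, left invariance
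gives
\[
\int_{\GG}F(x)\de x=\int_{\GG}b(x)\int_KF(k^{-1}x)\de k\de x .
\]
Applying this to~(\ref{rankone}), we obtain
\begin{equation} \label{covol}
\|T\|_2^2=\int_{\GG}b(x)\,\|V_T\,\UU(x)S\|_{\mathrm{L}^2(K)}^2\de x,\qquad
T\in\hs .
\end{equation}
If $T$ generates a frame with lower bound $\alpha$, it follows that
$\|T\|_2^2\ge\alpha\,v\,\|\psi\|^4$. Hence $v<\infty$. By~(\ref{ortho}), the
vector $\psi$ can be replaced with $\Delta(g)^{1/2}U(g)\psi$ for any $g\in G$.
So $\Delta$ is bounded, and $G$ is unimodular.

(c) If $K$ contains the diagonal, then
\begin{equation} \label{kn}
K=K_N:=\{(g_1,g_2)\colon\ g_1g_2^{-1}\in N\}
\end{equation}
for a closed normal subgroup $N$ of $G$, namely the intersection of $K$ with
the first factor. The map $K(g_1,g_2)\mapsto g_1^{-1}g_2N$ identifies
$K\backslash\GG$ with $G/N$, on which $\GG$ acts by left and right
translations. Thus $K\backslash\GG$ has a nonzero finite invariant measure if
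and only if $G/N$ is compact. Together with~(b), this proves necessity.

By (a), only the case where $K$ is unimodular and cocompact is left. Since
$K\backslash\GG$ has an invariant measure, the modular function of $\GG$ agrees
on $K$ with that of $K$. On the diagonal this says that $\Delta^2=1$. So $G$ is
unimodular and $v<\infty$.

By Corollary~\ref{cor-cyc}, $\UU|_K$ has a cyclic vector $T_0$. Since $\UU|_K$
is contained in a multiple of $\lambda_K$, the vector $T_0$ defines a normal
positive functional on $\lambda_K(K)''$. By (F5) there is
$\zeta\in\mathrm{L}^2(K)$ with
$\langle T_0,\UU(k)T_0\rangle=\langle\zeta,\lambda_K(k)\zeta\rangle$ for all
$k$. Hence $\UU(k)T_0\mapsto\lambda_K(k)\zeta$ extends to an intertwining
isometry $W\colon\hs\rightarrow\mathrm{L}^2(K)$.

We now show that every such isometry is a frame transform. The Plancherel
weight of $K$ is a semifinite trace, so $WW^\ast=\sum_je_j$ with mutually
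orthogonal projections $e_j\in\lambda_K(K)'$ of finite trace. By (F6),
$e_j=V_{\eta_j}$ for some $\eta_j\in\mathrm{L}^2(K)$. We have
$\eta_j=e_j\eta_j$, because $V_{e_j\eta_j}=V_{\eta_j}e_j=V_{\eta_j}$. The
vectors $T_j=W^\ast\eta_j$ are therefore mutually orthogonal, and
$V_{T_j}=e_jW$. Summing~(\ref{covol}) over $j$ gives
\[
\sum_j\|T_j\|_2^2=v\,\|S\|_2^2<\infty .
\]
So $T=\sum_jT_j$ converges in $\hs$, and $V_T=W$ by~(\ref{closure}).

(d) The criterion is the case of (c) where $K$ is the diagonal. To obtain a
selfadjoint $T$, start from the real isometry $W$ of Theorem~\ref{th-cov}. If
$G$ is not unimodular, take $T=W^\ast\eta$, with $\eta$ the real vector of
Proposition~\ref{prop-adm}. If $G$ is compact, the last argument in (c) applies
to the unitary representation $\Pi$ of the diagonal and gives $W=V_T$ for some
$T$. Then $V_{T^\ast}=CV_TJ=V_T$, so $T^\ast=T$.\qedd

\begin{remark} {\rm
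When $\lambda_K$ is of type~I, part (a) follows from F\"uhr's theorem by the
restriction argument of~\cite{FO,BvV}. The periodization in~(\ref{covol}) is
the one used in density theorems for lattices~\cite{Bekka,RvV}, and the last
argument in (c) is a form of the finite Plancherel measure criterion for
admissibility~\cite{Fuehr,Fuehr-book}. For lattices, finite covolume does not
suffice, since a density condition is needed as well. Part (c) shows that no
such condition occurs once $K$ contains the diagonal.~$\blacksquare$}
\end{remark}

\begin{remark} {\rm
Freeman and Speegle~\cite{FS} proved that every norm-bounded continuous frame
can be sampled to give a discrete frame. So, for every square integrable
representation of a non-unimodular group, there are a selfadjoint $T$ and a
sequence $\{g_i\}$ such that $\{U(g_i)TU(g_i)^\ast\}_i$ is a frame in $\hs$. For
the Weyl system this is impossible~\cite{Translates}.~$\blacksquare$}
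\end{remark}

%------------------------------------------------------------------------------
\section{Covariant symbols and quantum mechanics}
\label{quantum}
%------------------------------------------------------------------------------

Suppose first that $G$ is compact or non-unimodular. Let $T=T^\ast$ be as in
Theorem~\ref{th-frame}(d), and write $T(g)=U(g)TU(g)^\ast$. The symbol
$A(g):=\tr(T(g)A)$ of an operator $A\in\hs$ is a bounded, continuous and square
integrable function on $G$. It is real if and only if $A$ is selfadjoint. For a
density operator $\varrho$ and $A\in\hs$,
\[
\tr(A\varrho)=\int_GA(g)\,\varrho(g)\de g,\qquad A=\int_GA(g)\,T(g)\de g,
\]
where the second integral is weak. The general formulae
of~\cite[Sect.~2]{AMM} now hold on $G$ itself. The symbols form a reproducing
kernel Hilbert space with kernel $\tr(T\,T(g^{-1}g'))$, and the symbol of $AB$
is the left invariant star product
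\[
(A\star B)(g)=\int_G\mathrm{d}g_1\int_G\mathrm{d}g_2\;
\tr\big(T\,T(g^{-1}g_1)\,T(g^{-1}g_2)\big)\,A(g_1)\,B(g_2).
\]

\begin{remark} {\rm
If $\dim\HH=\infty$, a positive $T$ never generates a frame. Indeed, let $E$ be
a projection of rank $n$. Summing the lower frame inequality over an
orthonormal basis of $E\hs E$, and applying the upper one to $E$, we would get
\[
\alpha n^2\le\int_G\|E\,T(g)E\|_2^2\de g\le\int_G\big(\tr(E\,T(g))\big)^2\de g
\le\beta n
\]
for every $n$.~$\blacksquare$}
\end{remark}

Positivity is nevertheless compatible with injectivity, for every group. Let
$G$ be arbitrary again and put $B_0=(I+D^2)^{-1/2}$. Let $\XX$ be the Banach
space of the operators $B_0XB_0$ with $X$ of trace class, normed by
$\|B_0XB_0\|_\XX=\|X\|_1$. It is continuously and densely embedded in $\hs$.
Its positive cone $\XX_+$ is closed and spans $\XX$. The cone consists of the
operators
\[
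T=\sum_n|\psi_n\rangle\langle\psi_n|\qquad\mbox{with}\qquad
\|T\|_\XX=\sum_n\big(\|\psi_n\|^2+\|D\psi_n\|^2\big)<\infty .
\]
By~(\ref{ortho-hs}), $\|V_T\|\le\sum_n\|\psi_n\|\,\|D\psi_n\|$, so every
element of $\XX$ is a bounded vector for $\Pi$. By~(\ref{ortho}), $\Pi(g)$
preserves $\XX_+$, and
\begin{equation} \label{contr}
\|\Pi(g)T\|_\XX\le\|T\|_\XX\qquad\mbox{if $T\in\XX_+$ and $\Delta(g)\ge1$.}
\end{equation}
For nonzero $T\in\XX_+$, with $c=\sum_n\|D\psi_n\|^2$, the formula
\[
E_T(\Sigma)=c^{-1}\int_\Sigma U(g)TU(g)^\ast\de g,\qquad
\Sigma\subset G\ \mbox{Borel},
\]
defines a covariant observable, that is, a normalized covariant positive
operator valued measure~\cite{CDT}. It is \emph{informationally complete} if
distinct states have distinct probability distributions. This holds whenever
$T$ is cyclic for $\Pi$, since the distribution of $\varrho$ has the continuous
density $c^{-1}V_T\varrho$.

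\begin{theorem} \label{th-ic}
For every square integrable projective representation $U$, the operators
$T\in\XX_+$ that are cyclic for $\Pi$ form a dense $G_\delta$ subset of
$\XX_+$. In particular, $U$ admits an informationally complete covariant
observable.
\end{theorem}

\proof Let $\PP=\Pi(G)''$. For $T\in\hs$ let $e_T\in\PP'$ be the projection onto
the closure of $\PP T$. For each $A\in\hs$ the function
\[
d_A(T):=\|(1-e_T)A\|_2=\inf_{x\in\PP}\|A-xT\|_2
\]
is upper semicontinuous on $\hs$. Let $z$ be the largest central projection
such that $\PP z$ is finite. By Corollary~\ref{cor-cyc} and (F4), $\PP'z$ is
finite too. Let $\tau$ be a finite normal trace on $\PP'$ with support $z$, and
put $\nu(T)=\tau(1-e_T)$. We can write
$\tau=\sum_i\langle A_i,\,\cdot\,A_i\rangle$ with $\sum_i\|A_i\|_2^2<\infty$.
Then $\nu=\sum_id_{A_i}^2$ is upper semicontinuous as well.

Choose a sequence $S_m\in\XX_+$ that is total in $\hs$. An operator $T$ is
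cyclic if and only if $\nu(T)=0$ and $d_{(1-z)S_m}(T)=0$ for all $m$. By
Baire's theorem it suffices to prove that, for $\epsilon>0$ and $S\in\XX_+$,
the open sets $\{d_{(1-z)S}<\epsilon\}$ and $\{\nu<\epsilon\}$ meet $\XX_+$ in
dense subsets. Fix $T_0\in\XX_+$.

\emph{Step 1: the properly infinite part.} We use a noncommutative version of
the weakly wandering sets of Hajian and Kakutani~\cite{HK}. Consider the
functional $\omega(x)=\langle T_0,xT_0\rangle+\langle S,xS\rangle$ on
$\PP(1-z)$, and put $\omega_g(x)=\omega(\Pi(g)^\ast x\,\Pi(g))$. Let $\xi$ and
$\xi_g$ be the vectors that represent them in the positive cone of the standard
form~\cite[Sect.~IX.1]{Tak}. The $\xi_g$ form the orbit of $\xi$ under a
unitary representation of $G$, and
\[
\langle\xi,\xi_g\rangle=\langle\xi,\xi_{g^{-1}}\rangle\ge0,\qquad
\|\xi-\xi_g\|^2\le\|\omega-\omega_g\| .
\]
The vector of least norm in the closed convex hull of this orbit is invariant.
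Its functional is invariant under conjugation by $\Pi(G)$, and is therefore a
finite normal trace on the properly infinite algebra $\PP(1-z)$. So this vector
is zero. Hence, given $\kappa>0$, there is $g$ with
$\langle\xi,\xi_g\rangle<\kappa^2$. Replacing $g$ with $g^{-1}$ if necessary,
we may assume that $\Delta(g)\ge1$.

Let $e\le1-z$ be the support of the positive part of $\omega_g-\omega$. Then
\[
\omega_g(e)-\omega(e)=\tfrac12\|\omega_g-\omega\|
\ge\|\xi\|^2-\langle\xi,\xi_g\rangle ,
\]
so that $\omega(e)+\omega_g(1-z-e)<\kappa^2$. In particular,
$\|eT_0\|_2<\kappa$ and $\|(1-z-e)\Pi(g)S\|_2<\kappa$. For $t>0$, the operator
$T=T_0+t\,\Pi(g)S\in\XX_+$ therefore satisfies
\[
d_{(1-z)S}(T)\le\|t^{-1}\Pi(g)^\ast e\,T-(1-z)S\|_2<(t^{-1}+1)\,\kappa .
\]
By~(\ref{contr}), $\|T-T_0\|_\XX\le t\|S\|_\XX$. Choosing first $t$ and then
$\kappa$ small proves the first density claim.

\emph{Step 2: the finite part.} We claim that, if $S,S'\in\XX$ and
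$\nu(S)<\epsilon$, then
\begin{equation} \label{generic}
\nu(S+sS')<\epsilon\quad\mbox{for all but countably many }s\in\mathbb{C}.
\end{equation}
Note that $1-e_T$ is the projection onto $\ker V_T$. Put $y=V_S$ and
$x=V_{S'}$. For small $\kappa>0$, the projection
$f=1_{[\kappa,\infty)}(zy^\ast y)\le z$ satisfies $\tau(z-f)<\epsilon$. Let
\[
h=(fy^\ast yf)^{-1}fy^\ast xf\in f\PP'f,
\]
where the inverse is taken in $f\PP'f$. If $0\neq A=fA$ and
$V_{S+sS'}A=(y+\bar sx)A=0$, then $A+\bar s\,hA=0$. So $s\neq0$ and
$-1/\bar s$ is an eigenvalue of $h$.

The operator $h$ has only countably many eigenvalues. Indeed, let
$f_1,\ldots,f_n\le f$ be the projections onto the eigenspaces of distinct
eigenvalues $\mu_1,\ldots,\mu_n$. The operator $\prod_{i<n}(h-\mu_i)$ vanishes
on the range of $\bigvee_{i<n}f_i$ and is a nonzero scalar on the range of
$f_n$. So these two ranges intersect trivially. Induction and (F3) give
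$\sum_i\tau(f_i)\le\tau(f)$, while each $\tau(f_i)$ is strictly positive.

Thus $f\wedge(1-e_{S+sS'})=0$ for all but countably many $s$. For these $s$,
(F3) gives $\nu(S+sS')\le\tau(z-f)<\epsilon$. This proves~(\ref{generic}).

The set $\{\nu<\epsilon\}$ is open in $\hs$, and it is not empty by
Corollary~\ref{cor-cyc}. So it contains a finite linear combination of elements
of $\XX_+$. By~(\ref{generic}) we can replace the coefficients, one at a time,
with positive numbers. We obtain $S\in\XX_+$ with $\nu(S)<\epsilon$.
By~(\ref{generic}) again, $\nu(T_0+s^{-1}S)=\nu(S+sT_0)<\epsilon$ for
arbitrarily large $s>0$. This proves the second density claim.\qedd

%------------------------------------------------------------------------------
\section{Some examples}
\label{examples}
%------------------------------------------------------------------------------

\emph{The Weyl system.} Here $G=\mathbb{R}^2$, and all closed subgroups of
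$G\times G$ are unimodular. By Theorem~\ref{th-frame}(c), the subgroup $K_N$
of~(\ref{kn}) carries a frame exactly when $N$ is cocompact. So the second copy
of the plane cannot be removed, but it can be replaced with any lattice,
however sparse.

\medskip
\emph{The affine group.} In this case the analyzing operator of
Theorem~\ref{th-frame}(d) can be written down, following the type~I
construction of~\cite{Fuehr}. Let $G=\mathbb{R}\rtimes\mathbb{R}_+$, with left
Haar measure $a^{-2}\de b\de a$, act in $\HH=\mathrm{L}^2(\mathbb{R}_+)$ by
\[
(U(b,a)\phi)(x)=a^{1/2}\,e^{2\pi\ima bx}\,\phi(ax).
\]
Let $\{h_n\}_{n\ge0}$ be a real orthonormal basis of $\HH$, for instance the
Laguerre functions. Define a real symmetric integral kernel by
\[
T(x,y)=\frac{1}{\sqrt{|x-y|\ln2}}\;h_n\!\left(\frac{\min(x,y)}{|x-y|}\right)
\qquad\mbox{if }\ 2^{-n-1}<|x-y|\le2^{-n},
\]
and by $T(x,y)=0$ elsewhere. We claim that $\{U(g)TU(g)^\ast\}_{g\in G}$ is a
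normalized tight frame.

Use the coordinates $\xi=x-y$ and $s=\min(x,y)/|x-y|$, in which
$\mathrm{d}x\de y=|\xi|\de\xi\de s$. The map sending a kernel $A$ to
$\tilde A(\xi,s)=|\xi|^{1/2}A(x,y)$ is unitary from $\hs$ onto
$\mathrm{L}^2(\mathbb{R}\times\mathbb{R}_+)$. It sends $\Pi(b,a)A$ to
$a^{1/2}e^{2\pi\ima b\xi}\tilde A(a\xi,s)$. We have
$\tilde T(\xi,\cdot)=(\ln2)^{-1/2}h_n$ for $2^{-n-1}<|\xi|\le2^{-n}$, so
$\|T\|_2^2=2/\ln2$. Plancherel's theorem in the variable $b$ gives
\[
\|V_TA\|^2=\int_{\mathbb{R}}\mathrm{d}\xi\int_0^\infty\frac{\mathrm{d}a}{a}\,
\big|\langle\tilde T(a\xi,\cdot),\tilde A(\xi,\cdot)\rangle\big|^2
=\int_{\mathbb{R}}\mathrm{d}\xi\sum_{n\ge0}
\big|\langle h_n,\tilde A(\xi,\cdot)\rangle\big|^2=\|A\|_2^2 .
\]

\medskip
\emph{A group that is not of type~I.} Let $F$ be the free group on two
generators. Let $G_0=\{\pm1\}^F\rtimes F$ act in $\ell^2(F)$ by sign changes
and translations. This representation $U_0$ is irreducible. It is square
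integrable, because the diagonal coefficient of a basis vector is supported by
the compact open subgroup $\{\pm1\}^F$. On diagonal Hilbert-Schmidt operators,
$G_0$ acts through the regular representation of $F$, which is of type~II.

Now take the product of the affine group and $G_0$, with the representation
$U\otimes U_0$. Its symmetry action has a subrepresentation of type~II. By
Theorem~\ref{th-cov} so does its regular representation, and the theorem
of~\cite{Fuehr} does not apply. Theorem~\ref{th-frame}(d) still provides a
normalized tight frame.

%------------------------------------------------------------------------------
\section{Conclusions and perspectives}
\label{conclusions}
%------------------------------------------------------------------------------

The doubling of phase space in~\cite{AMM} is never needed for a real covariant
isometry, nor for an informationally complete covariant observable. For a frame
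transform, a single copy of $G$ fails precisely when $G$ is unimodular and not
compact. Theorem~\ref{th-frame}(c) describes all the intermediate subgroups
that can be used instead.

Several problems remain. The isometry of Theorem~\ref{th-cov} comes from the
comparison of projections, so it is not canonical, and we have not imposed
Stratonovich's normalization $\int_G(WA)(g)\de g=\tr(A)$. We do not know whether
the operator $T$ of Theorem~\ref{th-frame}(d) can always be chosen of trace
class, which would give a symbol to every bounded observable. Finally,
Theorem~\ref{th-ic} covers all square integrable representations but gives no
bound on the rank of $T$. It would be of interest to know for which
representations a pure state suffices, as it does in~\cite{Fuehr2}.

\end{document}
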